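\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A short proof for Hessian equations of Krylov type]
{A short proof of the solvability of Hessian equations of Krylov type on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Chen's theorem that a Hessian equation of Krylov type on a closed K\"ahler manifold is solvable under the cone condition. One contact set argument gives both the $C^0$ bound and the compactness of solutions in $C^0$. The second order estimate is a single computation with no division into cases, and one continuity path suffices. No Moser iteration, Liouville theorem, pluripotential theory or auxiliary Monge--Amp\`ere equation is used.
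\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected K\"ahler manifold of complex dimension $n\ge2$, and $\chi_0$ is a smooth closed real $(1,1)$-form. We write $dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$ and $\chi_u=\chi_0+dd^cu$. Given $2\le k\le n$ and smooth real functions $\alpha_0,\dots,\alpha_{k-1}$, our subject is the equation
\begin{equation}\label{eq}
\chi_u^k\wedge\omega^{n-k}=\sum_{l=0}^{k-1}\alpha_l(z)\,\chi_u^l\wedge\omega^{n-l}.
\end{equation}
Several of its special cases are well known.
\begin{itemize}
\item If only $\alpha_0$ is present, it is the Monge--Amp\`ere equation solved by Yau \cite{Yau} ($k=n$), or the Hessian equation solved by Dinew--Ko\l odziej \cite{DK} using the estimate of Hou--Ma--Wu \cite{HMW}.
\item If only one $\alpha_l$ with $l\ge1$ is present, it is a Hessian quotient equation. See Song--Weinkove \cite{SW}, Fang--Lai--Ma \cite{FLM}, Sz\'ekelyhidi \cite{Sze} and Sun \cite{Sun16,Sun17}.
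\item For $k=n$ and constant coefficients it goes back to X.~X.~Chen \cite{XXChen}. Collins--Sz\'ekelyhidi \cite{CS} treated nonnegative constants.
\end{itemize}
L.~Chen \cite{Chen} proved an existence theorem in which $\alpha_{k-1}$ may have any sign. To state it, call a real $(1,1)$-form $\chi$ \emph{admissible} if $\chi^l\wedge\omega^{n-l}>0$ for $1\le l\le k-1$.

\begin{definition}
The class $[\chi_0]$ satisfies the \emph{cone condition}, written $[\chi_0]\in\mathcal C_k(\omega)$, if there is a smooth admissible form $\overline\chi=\chi_{\underline u}$ such that, as $(n-1,n-1)$-forms,
\begin{equation}\label{cone}
k\overline\chi^{k-1}\wedge\omega^{n-k}>\sum_{l=1}^{k-1}l\alpha_l\,\overline\chi^{l-1}\wedge\omega^{n-l}.
\end{equation}
\end{definition}

\begin{assumption}\label{ass}
(i) Each of $\alpha_0,\dots,\alpha_{k-2}$ is either everywhere positive or identically zero.

(ii) At least one of them is positive.

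(iii) There are constants $c_{k,l}$ with $\alpha_l\ge c_{k,l}$ for $0\le l\le k-1$ and
\begin{equation}\label{int}
\int_M\chi_0^k\wedge\omega^{n-k}\le\sum_{l=0}^{k-1}c_{k,l}\int_M\chi_0^l\wedge\omega^{n-l}.
\end{equation}
\end{assumption}

\begin{theorem}[L.~Chen \cite{Chen}]\label{main}
If Assumption \ref{ass} holds and $[\chi_0]\in\mathcal C_k(\omega)$, then there are $u\in C^\infty(M)$ and $a\in\R$ with
\begin{equation}\label{eqa}
\chi_u^k\wedge\omega^{n-k}=\sum_{l=0}^{k-2}\alpha_l\,\chi_u^l\wedge\omega^{n-l}+(\alpha_{k-1}+a)\,\chi_u^{k-1}\wedge\omega^{n-k+1}.
\end{equation}
The pair $(u,a)$ is unique up to adding a constant to $u$, and $\chi_u$ is admissible.
\end{theorem}

We prove uniqueness among all smooth solutions, without assuming them admissible. As in \cite{Chen}, the case of constant coefficients follows.

\begin{theorem}[L.~Chen \cite{Chen}]\label{const}
Let $\alpha_0,\dots,\alpha_{k-2}$ be nonnegative constants, not all zero, let $\alpha_{k-1}\in\R$, and suppose that \eqref{int} is an equality for $c_{k,l}=\alpha_l$. Then \eqref{eq} has a smooth solution with $\chi_u$ admissible exactly when $[\chi_0]\in\mathcal C_k(\omega)$. The solution is unique up to a constant.
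\end{theorem}

\begin{remark}
In the corresponding statement in \cite{Chen}, the sum in the integral identity is printed with upper limit $k-2$. Integrating \eqref{eq} shows that $k-1$ is meant.
\end{remark}

Real equations of this type were introduced by Krylov \cite{Kry}. Guan--Zhang \cite{GZ} observed that division by $\sigma_{k-1}$ makes them elliptic and concave on $\Gamma_{k-1}$, and we start from this observation, as does \cite{Chen}. The proof in \cite{Chen} then uses an integral iteration for the $C^0$ bound, a Hou--Ma--Wu estimate with three cases, a blow-up argument with the Liouville theorem of \cite{DK}, and two successive continuity paths.

For related equations, the Liouville theorem has recently been replaced by stability estimates. For the Hessian equation, Chu--Liu \cite{CL} derive a modulus of continuity from stability and a sup-convolution, and combine it with the Hou--Ma--Wu estimate by interpolation. For a general class of concave operators, Guo--Song \cite{GS} prove stability through an auxiliary Monge--Amp\`ere equation. They then bound the gradient by a maximum principle and apply the second order estimate of \cite{Sze}. Huang--Zhang--Zhang \cite{HZZ} use $C^0$ compactness and a refined concavity inequality for $\sigma_k$ to obtain a second order bound linear in the gradient. The operators in these papers depend on the eigenvalues alone, so their theorems do not contain Theorem \ref{main}.

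We keep the plan of combining stability, a second order estimate and interpolation. The simplifications are as follows.

\emph{Stability comes with the $C^0$ estimate.} B\l ocki \cite{Blo} and Sz\'ekelyhidi \cite{Sze} bound a solution by Alexandrov's contact set argument. That argument also applies to functions which are not admissible, in particular to the extrapolation $v+(u-v)/s$ of two solutions. This gives in a few lines the analogue of the stability inequality of \cite{GS}, which in turn refines one of Cheng and Xu. The same extrapolation and the same use of concavity occur in \cite{GS}. What we remove is the solution of the Monge--Amp\`ere equation, its $L^\infty$ theory, and the separate proof of the $C^0$ bound.

\emph{Variable coefficients cost nothing.} The operator is jointly concave in the eigenvalues and the logarithms of the coefficients. So the extra third order terms which have to be absorbed in \cite{Chen} are part of a nonpositive quadratic form, and can be dropped.

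\emph{The second order estimate has no cases.} Our test function is of the type used in \cite{CW,HMW}. The elementary inequality \eqref{key} replaces both the case distinction on the smallest eigenvalue and the splitting of the indices. The usual subsolution alternative \cite{Guan,Sze,Chen} is used in the form of one tangent plane inequality, \eqref{Lu}.

\emph{One path suffices.} Sun's method \cite{Sun16,Sun17}, followed in \cite{Chen}, goes in two steps through an upper bound for the initial and final right hand sides. The path \eqref{ht} does this in one step.

We quote only classical facts on symmetric functions, linear elliptic theory and the Evans--Krylov theorem. As in \cite{Chen}, and unlike in \cite{CL}, the gradient bound comes from compactness and is not explicit.

\section{Preliminaries}

\subsection{Elementary symmetric functions}

Let $\sigma_l$ be the $l$-th elementary symmetric function on $\R^n$, with $\sigma_0=1$, and put
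\[
\Gamma=\Gamma_{k-1}=\{\lambda\in\R^n:\sigma_1(\lambda)>0,\dots,\sigma_{k-1}(\lambda)>0\}.
\]
The next two propositions are classical. See \cite{CNS,Spr}, and \cite[Section 2]{HS} for (b).

\begin{proposition}\label{sym}
Let $0\le l\le k-2$.
\begin{itemize}
\item[(a)] $\Gamma$ is an open convex cone and $\Gamma+[0,\infty)^n\subset\Gamma$.
\item[(b)] $\sigma_k/\sigma_{k-1}$ is concave on $\Gamma$, with nonnegative partial derivatives.
\item[(c)] $(\sigma_{k-1}/\sigma_l)^{1/(k-1-l)}$ is concave on $\Gamma$, with positive partial derivatives.
\item[(d)] (Maclaurin) $\sigma_l\ge c\,\sigma_{k-1}^{l/(k-1)}$ on $\Gamma$, where $c=c(n,k)>0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{mat}
Let $f$ be smooth, symmetric and concave on $\Gamma$, with partial derivatives $f_i,f_{ij}$. The Hermitian matrices $X$ with eigenvalues $\lambda(X)\in\Gamma$ form a convex set, on which $F(X)=f(\lambda(X))$ is smooth and concave. At $X=\operatorname{diag}(\lambda)$, for every complex matrix $Y$,
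\[
DF(Y)=\sum_if_iY_{i\bar i},\qquad
D^2F(Y,Y^*)=\sum_{i,j}f_{ij}Y_{i\bar i}\overline{Y_{j\bar j}}-\sum_{i\ne j}q_{ij}|Y_{i\bar j}|^2,
\]
where $q_{ij}\ge0$ and $f_i-f_j=q_{ij}(\lambda_j-\lambda_i)$.
\end{proposition}

Let $\lambda(\chi)$ denote the eigenvalues of a real $(1,1)$-form $\chi$ relative to $\omega$. Then $\sigma_l(\chi):=\sigma_l(\lambda(\chi))=\binom nl\chi^l\wedge\omega^{n-l}/\omega^n$, so $\chi$ is admissible precisely where $\lambda(\chi)\in\Gamma$. By (a), adding a semipositive form preserves admissibility.

\subsection{Ellipticity and joint concavity}

Put $\beta_l=\binom nk\binom nl^{-1}\alpha_l$, and let $I\neq\emptyset$ be the set of $l\le k-2$ with $\alpha_l>0$. On $\R^I\times\Gamma$ define
\[
f(b,\lambda)=\frac{\sigma_k}{\sigma_{k-1}}(\lambda)-\sum_{l\in I}T_l,\qquad T_l=e^{b_l}\frac{\sigma_l}{\sigma_{k-1}}(\lambda).
\]
Note that $\partial f/\partial b_l=-T_l$. We keep writing $f_i=\partial f/\partial\lambda_i$. For an admissible form $\chi$ at $z$, set
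\[
F(\chi)=f(b(z),\lambda(\chi)),\qquad b_l(z)=\log\beta_l(z).
\]
Where $\chi_u$ is admissible, \eqref{eqa} is equivalent to
\begin{equation}\label{eqF}
F(\chi_u)=\beta_{k-1}+\tfrac{n-k+1}{k}\,a.
\end{equation}

\begin{lemma}\label{str}
\begin{itemize}
\item[(1)] $f$ is jointly concave in $(b,\lambda)$, and $f_i>0$.
\item[(2)] $f\to-\infty$ as $(b,\lambda)$ tends to a point of $\R^I\times\partial\Gamma$.
\item[(3)] $\sum_lT_l\le\sum_if_i-f(b,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $T_l=\exp\big(b_l-\log(\sigma_{k-1}/\sigma_l)\big)$. By (c), the exponent is convex in $(b,\lambda)$ and has negative $\lambda$-derivatives. The same is then true of $T_l$. Now use (b).

(2) At a point of $\partial\Gamma$ one of $\sigma_1,\dots,\sigma_{k-1}$ vanishes. So (d) gives first $\sigma_{k-1}\to0$ and then $T_l\to\infty$. The concave function $\sigma_k/\sigma_{k-1}$ stays below an affine function.

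(3) Euler's identity gives $\sum_if_i\lambda_i=f+\sum_l(k-l)T_l$. By concavity,
\[
f(b,\mathbf 1)\le f+\sum_if_i(1-\lambda_i)=\sum_if_i-\sum_l(k-l)T_l.\qedhere
\]
\end{proof}

\subsection{The cone condition}

For a unit $(1,0)$-covector $\xi$, let $P_\xi=\frac{\sqrt{-1}}2\xi\wedge\bar\xi$, a form with eigenvalues $(1,0,\dots,0)$. Let $\chi$ be admissible. As $P_\xi\wedge P_\xi=0$,
\[
\sigma_l(\chi+rP_\xi)=\sigma_l(\chi)+rd_l,\qquad
d_l=l\binom nl\frac{\chi^{l-1}\wedge\omega^{n-l}\wedge P_\xi}{\omega^n},\quad d_0=0.
\]
Here $d_{k-1}>0$, by (c) with $l=0$. By Lemma \ref{str}(1), $F(\chi+rP_\xi)$ is strictly increasing in $r\ge0$. Its limit is $(d_k-\sum_{l\le k-2}\beta_ld_l)/d_{k-1}$. Inequality \eqref{cone} for $\chi$ says that $d_k>\sum_{l\le k-1}\beta_ld_l$ for all $\xi$, so it is equivalent to
\begin{equation}\label{lim}
\lim_{r\to\infty}F(\chi+rP_\xi)>\beta_{k-1}\quad\text{for all }\xi.
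\end{equation}

In proving Theorem \ref{main} we may replace $\chi_0$ by $\overline\chi$, since by Stokes' theorem this does not affect \eqref{int}. \emph{From now on $\chi_0$ is admissible and satisfies \eqref{lim}.} Put
\[
\gamma=F(\chi_0),\qquad H=\max\{\gamma,\beta_{k-1}\}\in C^0(M).
\]

\begin{lemma}\label{sub}
There are $\theta,R>0$ such that $\chi_0-\theta\omega$ is admissible and, at every point of $M$,
\[
F(\chi_0-\theta\omega+P)>H+2\theta
\]
for every form $P\ge0$ whose largest eigenvalue is at least $R$.
\end{lemma}

\begin{proof}
The open sets $\{\xi:F(\chi_0+rP_\xi)>H\}$ increase with $r$. By strict monotonicity and \eqref{lim}, they cover the compact bundle of unit covectors. Hence one of them, say for $r=R$, is the whole bundle. By compactness again, the assertion holds for all $P=RP_\xi$ once $\theta$ is small. Any other $P$ in the statement dominates some $RP_\xi$.
\end{proof}

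We will estimate functions in the class
\[
\cU=\Big\{u\in C^\infty(M):\ \chi_u\text{ admissible},\ \sup_Mu=0,\ F(\chi_u)\le H+\theta\Big\}.
\]
Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $M,\omega,\chi_0,k$ and the $\alpha_l$.

\section{$C^0$ estimate}

For $u\in\cU$ we have $\sigma_1(\chi_u)>0$, so $\Delta u:=\operatorname{tr}_\omega dd^cu\ge-C$. Green's formula at a maximum point of $u$ gives
\begin{equation}\label{L1}
\|u\|_{L^1}\le C.
\end{equation}
The following lemma is the contact set argument of \cite{Blo,Sze}. The point is that $\chi_w$ need not be admissible everywhere.

\begin{lemma}\label{abp}
Let $w\in C^\infty(M)$ satisfy $F(\chi_w)\le H+2\theta$ at every point where $\chi_w$ is admissible. Then $-\inf_Mw\le 1+C\|w\|_{L^1}$.
\end{lemma}

\begin{proof}
Take a coordinate ball $B=\{|z|\le1\}$, centered at a minimum point of $w$, on which $C^{-1}\omega\le dd^c|z|^2\le C\omega$. Fix a uniform $\varepsilon\in(0,1)$ with $\varepsilon\,dd^c|z|^2\le\theta\omega$. With $D$ denoting real Euclidean derivatives, put
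\[
\phi=w+\varepsilon|z|^2,\qquad E=\{z\in B:\ D^2\phi\ge0,\ w\le\inf_M w+1\}.
\]
If $p\in\R^{2n}$ and $|p|<\varepsilon$, then $\phi-p\cdot z$ is larger on $\partial B$ than at $0$. So it has an interior minimum point, which lies in $E$ and at which $D\phi=p$. Thus $D\phi(E)$ contains a ball of radius $\varepsilon$.

On $E$ we have $P:=\theta\omega+dd^cw\ge dd^c\phi\ge0$. Hence $\chi_w=\chi_0-\theta\omega+P$ is admissible there, and Lemma \ref{sub} forces $P\le R\omega$. So the nonnegative matrix $D^2\phi$ has bounded trace on $E$, and the area formula gives
\[
c\,\varepsilon^{2n}\le\int_E\det D^2\phi\le C\operatorname{Vol}(E).
\]
Finally, $(-\inf_M w-1)\operatorname{Vol}(E)\le\|w\|_{L^1}$ by the definition of $E$.
\end{proof}

\begin{proposition}\label{C0}
For all $u,v\in\cU$ we have $\|u\|_{C^0}\le C$ and
\begin{equation}\label{stab}
\|u-v\|_{C^0}\le C\big(\|u-v\|_{L^1}+\|F(\chi_u)-F(\chi_v)\|_{C^0}\big).
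\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{L1} and Lemma \ref{abp} with $w=u$. For the second, let
\[
s=\|u-v\|_{L^1}+\theta^{-1}\|F(\chi_u)-F(\chi_v)\|_{C^0}.
\]
By the first bound we may assume $0<s<1$. Put $w=v+(u-v)/s$. Then $\|w\|_{L^1}\le C$ and $\chi_u=(1-s)\chi_v+s\chi_w$. Wherever $\chi_w$ is admissible, concavity gives
\[
F(\chi_w)\le F(\chi_v)+\frac{F(\chi_u)-F(\chi_v)}s\le H+2\theta.
\]
So $w\ge-C$ by Lemma \ref{abp}, and $v-u=s(v-w)\le Cs$. Now exchange $u$ and $v$.
\end{proof}

\section{$C^2$ estimate}

Let $\cU_\Lambda$ be the set of $u\in\cU$ with $\|F(\chi_u)\|_{C^2}\le\Lambda$. In this section and the next, constants may also depend on $\Lambda$.

\subsection{Notation and two lemmas}

Fix $u\in\cU_\Lambda$, let $g$ be the metric of $\omega$, and write
\[
\chi=\chi_u,\qquad h=F(\chi),\qquad G=|\nabla u|^2=g^{i\bar j}u_iu_{\bar j},\qquad K=1+\sup_MG.
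\]
We compute at a point $z_0$, in holomorphic normal coordinates in which $\chi(z_0)$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_n$. Since $\sigma_1>0$, we have $\lambda_1>0$ and $|\lambda_i|\le n\lambda_1$. Subscripts on $u$, $G$ and $\mu$ below, and subscripts after a semicolon, denote covariant derivatives. At $z_0$ the linearized operator is $L=\sum_if_i\partial_i\partial_{\bar i}$. Put
\[
\cF=1+\sum_if_i,\qquad S=\sum_if_i\lambda_i^2>0,\qquad Q=\sum_{i,j}f_i\big(|u_{ij}|^2+|u_{i\bar j}|^2\big).
\]
By Lemma \ref{str}(3), $0<T_l\le C\cF$.

\begin{lemma}\label{third}
Let $\mu=\chi_{1\bar1}/g_{1\bar1}$ near $z_0$. If $\lambda_1\ge1$, then at $z_0$
\[
L\log\mu\ge-\sum_im_i\frac{|\mu_i|^2}{\lambda_1^2}-C\cF,\qquad
m_i=\min\Big\{f_i,\ \frac{2\sqrt{f_iS}}{\lambda_1}\Big\}.
\]
\end{lemma}

\begin{proof}
Differentiate $f(b(z),\lambda(\chi))=h$ twice. By Proposition \ref{mat},
\[
\partial_1\partial_{\bar1}h=\sum_if_i\chi_{i\bar i;1\bar1}-\sum_lT_l\,\partial_1\partial_{\bar1}b_l+D^2f(Z,\overline Z)-\sum_{i\ne j}q_{ij}|\chi_{i\bar j;1}|^2.
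\]
Here $Z=\big((\partial_1b_l)_l,(\chi_{i\bar i;1})_i\big)$, and $D^2f$ is the Hessian in all the variables $(b,\lambda)$. By Lemma \ref{str}(1), $D^2f(Z,\overline Z)\le0$. As $\chi$ is closed,
\[
\mu_i=\chi_{i\bar1;1},\qquad \mu_{i\bar i}=\chi_{i\bar i;1\bar1}+O(\lambda_1),
\]
where the error comes from the curvature of $\omega$. Put $q_1=0$ and $q_i=q_{i1}$ for $i>1$. Keeping only the terms with $j=1$, we get $L\mu\ge\sum_iq_i|\mu_i|^2-C\lambda_1\cF$. Hence
\[
L\log\mu\ge-\sum_i(f_i-\lambda_1q_i)\frac{|\mu_i|^2}{\lambda_1^2}-C\cF.
\]
Clearly $f_i-\lambda_1q_i\le f_i$. The identity $f_i-f_1=q_i(\lambda_1-\lambda_i)$ shows that $f_1\le f_i$, and that $q_i\le f_i/\lambda_1$ whenever $\lambda_i<0$. Since $f_j|\lambda_j|\le\sqrt{f_jS}$ for every $j$, we conclude that
\begin{equation}\label{key}
f_i-\lambda_1q_i=f_1-q_i\lambda_i\le\frac{f_1\lambda_1+f_i|\lambda_i|}{\lambda_1}\le\frac{2\sqrt{f_iS}}{\lambda_1}.
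\end{equation}
Thus $f_i-\lambda_1q_i\le m_i$.
\end{proof}

\begin{lemma}\label{lower}
At $z_0$,
\begin{gather}
LG\ge Q-CK\cF,\qquad \sum_if_i|G_i|^2\le2KQ,\qquad S\le2Q+C\cF,\label{LG}\\
-Lu\ge\theta\cF-Rf_1\ge\theta\cF-RS/\lambda_1^2.\label{Lu}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the equation once gives $\sum_if_i\chi_{i\bar i;j}=\partial_jh+\sum_lT_l\,\partial_jb_l$, so $\sum_if_iu_{i\bar ij}=O(\cF)$. Commuting derivatives,
\[
LG=Q+2\operatorname{Re}\sum_{i,j}f_iu_{i\bar ij}u_{\bar j}+O(K\cF)\ge Q-CK\cF.
\]
The other two inequalities in \eqref{LG} follow by Cauchy--Schwarz from
\[
G_i=\sum_j(u_{ij}u_{\bar j}+u_{i\bar j}u_j),\qquad \lambda_i=u_{i\bar i}+(\chi_0)_{i\bar i}.
\]
For \eqref{Lu}, take $P=\operatorname{diag}(R,0,\dots,0)$ in Lemma \ref{sub}. Since $F$ lies below its tangent plane at $\chi$,
\[
H+2\theta<F(\chi_0-\theta\omega+P)\le h-Lu-\theta\sum_if_i+Rf_1.
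\]
It remains to recall that $h\le H+\theta$.
\end{proof}

\subsection{$C^2$ estimate}

\begin{proposition}\label{C2}
Every $u\in\cU_\Lambda$ satisfies $\sup_M|\partial\bar\partial u|\le CK$.
\end{proposition}

\begin{proof}
For a uniform constant $A>0$ to be chosen, let $z_0$ be a maximum point of the continuous function
\[
W=\log\lambda_1+\frac G{8K}+\frac{(A-u)^2}2.
\]
The last two terms are bounded, by Proposition \ref{C0}. So it suffices to show that $\lambda_1(z_0)\le CK$, and we may assume $\lambda_1(z_0)\ge1$. Since $\mu\le\lambda_1$ near $z_0$, with equality at $z_0$, this point remains a local maximum when $\lambda_1$ is replaced by the smooth function $\mu$.

Put $\rho=A-u(z_0)\in[A,A+C]$. The first derivative test gives $\mu_i/\lambda_1=\rho u_i-G_i/(8K)$. We use the first entry of the minimum $m_i$ for $G_i$ and the second for $u_i$:
\begin{align*}
\sum_im_i\frac{|\mu_i|^2}{\lambda_1^2}
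&\le\frac1{32K^2}\sum_if_i|G_i|^2+\sum_i\frac{4\rho^2\sqrt{f_iS}}{\lambda_1}|u_i|^2\\
&\le\frac Q{16K}+\sum_if_i|u_i|^2+\frac{4\rho^4KS}{\lambda_1^2}.
\end{align*}
The last line follows from \eqref{LG} and $2xy\le x^2+y^2$. The second derivative test and Lemmas \ref{third} and \ref{lower} now give
\begin{align*}
0&\ge L\log\mu+\frac{LG}{8K}+\sum_if_i|u_i|^2-\rho Lu\\
&\ge\frac Q{16K}-\frac{4\rho^4K+\rho R}{\lambda_1^2}\,S+(\theta\rho-C)\cF\\
&\ge\Big(\frac1{32K}-\frac{4\rho^4K+\rho R}{\lambda_1^2}\Big)S+(\theta A-C_1)\cF,
\end{align*}
where $C_1$ does not depend on $A$. Take $A=C_1/\theta$. As $S>0$, we obtain $\lambda_1^2\le32K(4\rho^4K+\rho R)\le CK^2$.
\end{proof}

\section{The gradient estimate}

We interpolate as in \cite{CL}, comparing with a fixed member of a convergent sequence as in \cite{GS}. The rescaled interior $W^{2,p}$ estimate for $\Delta$ \cite[Theorem 9.11]{GT} and the Sobolev embedding give the standard inequality
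\begin{equation}\label{interp}
\|\nabla w\|_{C^0}\le C\big(r^{-1}\|w\|_{C^0}+r\|\Delta w\|_{C^0}\big),\qquad w\in C^2(M),\quad 0<r\le1.
\end{equation}

\begin{proposition}\label{C1}
$\|\nabla u\|_{C^0}$ and $\|\partial\bar\partial u\|_{C^0}$ are bounded on $\cU_\Lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{C2} it is enough to bound the gradient. Suppose that $u^{(j)}\in\cU_\Lambda$ and $K_j=1+\sup_M|\nabla u^{(j)}|^2\to\infty$. Every $u\in\cU$ satisfies
\[
\int_M|\nabla u|^2\,\omega^n=\int_M(u-\inf_M u)(-\Delta u)\,\omega^n\le C.
\]
By the theorems of Rellich and Arzel\`a--Ascoli, we may therefore assume that $u^{(j)}$ converges in $L^1$ and that $F(\chi_{u^{(j)}})$ converges uniformly. By \eqref{stab}, $u^{(j)}$ then converges uniformly to some $u^{(\infty)}$.

Fix $m$ and $\delta\in(0,1)$. Apply \eqref{interp} to $w=u^{(j)}-u^{(m)}$ with $r=\delta K_j^{-1/2}$, and use $|\Delta u^{(j)}|\le CK_j$. Dividing by $K_j^{1/2}$ and letting $j\to\infty$, we find
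\[
1\le C\big(\delta^{-1}\|u^{(\infty)}-u^{(m)}\|_{C^0}+\delta\big),
\]
with $C$ independent of $m$ and $\delta$. Letting $m\to\infty$ and then $\delta\to0$ gives a contradiction.
\end{proof}

\section{The proof of the main theorem}

We use the Evans--Krylov theorem in the following form, a special case of \cite[Theorem 1.2]{TWWY}. Let $B\subset\mathbb C^n$ be a closed ball and $\mathcal E$ a compact convex set of Hermitian matrices. Let $\Phi(z,X)$ be smooth near $B\times\mathcal E$, and concave and uniformly elliptic in $X\in\mathcal E$. Suppose that $u$ is smooth, that $((\chi_u)_{i\bar j})$ takes values in $\mathcal E$, and that $\Phi(z,(\chi_u)_{i\bar j})=h$. Then $u$ is bounded in $C^{2,\nu}(\frac12B)$, where $\nu\in(0,1)$ and the bound depend only on $B,\mathcal E,\Phi,\chi_0$ and bounds for $\|u\|_{C^0}$ and $\|h\|_{C^1}$.

By Proposition \ref{C1} and Lemma \ref{str}(2), the eigenvalues $\lambda(\chi_u)$ for $u\in\cU_\Lambda$ stay in a compact subset of $\Gamma$. On small coordinate balls the matrices of $\chi_u$ thus lie in a fixed compact convex set of admissible matrices. Hence
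\begin{equation}\label{EK}
\cU_\Lambda\text{ is bounded in }C^{2,\nu}(M)\text{ for some }\nu\in(0,1).
\end{equation}

For $t\in[0,1]$ define
\begin{equation}\label{ht}
h_t=\theta\log\big((1-t)e^{\gamma/\theta}+te^{\beta_{k-1}/\theta}\big).
\end{equation}
This function is smooth on $[0,1]\times M$, with $h_0=\gamma$, $h_1=\beta_{k-1}$ and $h_t\le H$. Consider the following problem for $(u,\tau)\in C^\infty(M)\times\R$:
\begin{equation}\label{path}
F(\chi_u)=h_t+\tau,\qquad\chi_u\text{ admissible},\qquad\sup_Mu=0.
\end{equation}

\begin{lemma}\label{tau}
Every solution of \eqref{path} has $-C\le\tau\le\theta\log2$. In particular $u\in\cU_\Lambda$, with $\Lambda$ independent of $t$.
\end{lemma}

\begin{proof}
At a minimum point of $u$ we have $\chi_u\ge\chi_0$, so $h_t+\tau\ge\gamma$ there. This gives the lower bound.

Suppose that $\tau>\theta\log2$. If $t\le\frac12$, then \eqref{ht} gives $F(\chi_u)>\gamma$ everywhere. This is impossible at a maximum point of $u$, where $\chi_u\le\chi_0$. If $t\ge\frac12$, then $F(\chi_u)>\beta_{k-1}$ everywhere. Since $\chi_u$ is admissible, this means that
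\[
\chi_u^k\wedge\omega^{n-k}>\sum_{l=0}^{k-1}\alpha_l\,\chi_u^l\wedge\omega^{n-l}\ge\sum_{l=0}^{k-1}c_{k,l}\,\chi_u^l\wedge\omega^{n-l}.
\]
Integration over $M$ contradicts \eqref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first recall a linear fact. Let $\mathcal L=a^{i\bar j}\partial_i\partial_{\bar j}$ have smooth positive definite coefficients. Then
\begin{equation}\label{lin}
(\phi,\kappa)\mapsto\mathcal L\phi-\kappa\quad\text{is an isomorphism}\quad\big(C^{2,\nu}(M)/\R\big)\times\R\to C^{\nu}(M).
\end{equation}
Indeed, if $\mathcal L\phi=\kappa$, then evaluation at the extrema of $\phi$ gives $\kappa=0$, and $\phi$ is constant by the strong maximum principle. The map has index zero, as one sees by deforming $\mathcal L$ linearly to $\Delta$.

\emph{Existence.} Let $\mathcal T$ be the set of $t\in[0,1]$ for which \eqref{path} is solvable. It contains $0$, with $(u,\tau)=(0,0)$. It is open by \eqref{lin}, the implicit function theorem and elliptic regularity. By Lemma \ref{tau}, \eqref{EK} and the Schauder estimates, the solutions $(u,\tau)$ are bounded in $C^m(M)\times\R$ for every $m$, and $\lambda(\chi_u)$ stays in a compact subset of $\Gamma$. So $\mathcal T$ is closed, and $1\in\mathcal T$. This solves \eqref{eqF}, and hence \eqref{eqa}, with $a=k\tau/(n-k+1)$.

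\emph{Uniqueness.} Let $(v,a')$ be any smooth solution of \eqref{eqa}. The set where $\chi_v$ is admissible is open, and it contains the minimum points of $v$. On this set $F(\chi_v)$ is bounded, by \eqref{eqF}, so the set is also closed, by Lemma \ref{str}(2). Thus $\chi_v$ is admissible on $M$. Let $\mathcal L$ be the average of the linearizations of $F$ along the segment from $\chi_v$ to $\chi_u$. Then
\[
\mathcal L(u-v)=F(\chi_u)-F(\chi_v)=\tfrac{n-k+1}k(a-a').
\]
By \eqref{lin}, $a=a'$ and $u-v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
If $[\chi_0]\in\mathcal C_k(\omega)$, apply Theorem \ref{main} with $c_{k,l}=\alpha_l$. Integrating \eqref{eqa} gives $a\int_M\chi_u^{k-1}\wedge\omega^{n-k+1}=0$, so $a=0$. Conversely, let $\chi_u$ be admissible and solve \eqref{eq}. Then $F(\chi_u+rP_\xi)$ increases strictly from the value $\beta_{k-1}$ at $r=0$. So $\chi_u$ satisfies \eqref{lim}, which is \eqref{cone}.
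\end{proof}

\end{document}
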